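\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\A{\mathcal{A}}
\def\H{\mathcal{H}}
\def\M{\mathcal{M}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\GP{\mathcal{GP}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The fibers over interior points in the maximal ideal space of $\A_u(B_{\ell_p})$, $1\le p<\infty$, are known to meet $2^{\mathfrak c}$ Gleason parts. We prove that each of them contains $2^{\mathfrak c}$ strong boundary points, and that the remaining structure depends sharply on $p$. For $p=1$ and $p=2$, every homomorphism outside the part of the origin is a strong boundary point, which determines all the Gleason parts. For every other $p$, each fiber over an interior point contains $2^{\mathfrak c}$ Gleason parts carrying analytic discs. For all $p$, the part of the origin is the only one that meets two fibers. These results answer questions of Dimant, Lassalle and Maestre.
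\end{abstract}

\title[Strong boundary points and Gleason parts]{Strong boundary points and nontrivial Gleason parts for the maximal ideal space of $\A_u(B_{\ell_p})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fibers \cite{Sch} and Gleason parts \cite{Gle} give two partitions of the maximal ideal space of an algebra of holomorphic functions. The first records how a homomorphism acts on linear functionals, and the second shows where analytic structure can occur. On the ball of an infinite dimensional Banach space, a setting whose study goes back to \cite{ACG}, one fiber may be very large. Our goal is to find out what kinds of parts it contains when the space is $\ell_p$.

We first fix notation. For $1\le p<\infty$, let $B_{\ell_p}$ and $S_{\ell_p}$ be the open unit ball and the unit sphere of complex $\ell_p$. Let $\A=\A_u(B_{\ell_p})$ be the algebra of uniformly continuous holomorphic functions on $B_{\ell_p}$, with the supremum norm, and let $\M$ be its maximal ideal space. The \emph{fiber} $\M_z$ over $z\in\overline B_{\ell_p''}$ consists of the $\varphi\in\M$ whose restriction to $\ell_p'$ is $z$. It contains the evaluation $\delta_z$. The \emph{Gleason part} of $\varphi$ is $\GP(\varphi)=\{\psi\in\M\colon\|\varphi-\psi\|<2\}$. We call $\varphi$ a \emph{strong boundary point} if for each neighborhood $U$ of $\varphi$ there is $f\in\A$ with $\|f\|=\varphi(f)=1$ and $|\psi(f)|<1$ for $\psi\notin U$. An \emph{analytic disc} is an injective map $\lambda\mapsto\varphi_\lambda$ from the unit disc $\D$ to $\M$ such that $\varphi_\lambda(f)$ is holomorphic in $\lambda$ for all $f\in\A$.

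The part $\GP(\delta_0)$ contains all evaluations at interior points and meets no fiber over the sphere \cite[Prop.~1.1]{ADLM}. For $z\in S_{\ell_p}$, the fiber is $\{\delta_z\}$ and $\delta_z$ is a strong boundary point (see \cite[Sects.~3--5]{DLM}). Dimant, Lassalle and Maestre \cite{DLM} proved that $\M_z$ meets $2^{\mathfrak c}$ parts if $z=0$ and $p>1$, or if $z\in B_{\ell_p}$ and $p\ge2$ is an integer. They posed four problems. The first asks for the strong boundary points, or at least for the fibers containing them. The second asks whether every nontrivial fiber meets more than one part when $p=1$. The third asks whether $\GP(\delta_0)$ is the only nontrivial part over the open ball. The fourth asks whether $p$ must be an integer in their theorem.

Carando, Dimant and Rodr\'iguez \cite{CDR} solved the fourth problem. For $1<p<\infty$ they found $2^{\mathfrak c}$ parts inside every fiber over $B_{\ell_p}$, and for $p=1$ they found $2^{\mathfrak c}$ parts in every fiber over $B_{\ell_1''}$. They also obtained strong boundary points in certain fibers, and solved the second problem for a subset of $S_{\ell_1''}$. To our knowledge, these are the best earlier results. We prove the following.

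\begin{itemize}
\item For every $1\le p<\infty$ and $z\in B_{\ell_p''}$, the fiber $\M_z$ contains $2^{\mathfrak c}$ strong boundary points (Theorems~\ref{thm:sbp} and~\ref{thm:sbp1}).
\item For $p=1$ and $p=2$, the strong boundary points are exactly the elements of $\M\setminus\GP(\delta_0)$ (Theorems~\ref{thm:two} and~\ref{thm:one}).
\item For every $p\ne1,2$ and $z\in B_{\ell_p}$, the fiber $\M_z$ contains $2^{\mathfrak c}$ Gleason parts, each containing an analytic disc (Theorem~\ref{thm:discs}).
\end{itemize}

Thus \emph{$\GP(\delta_0)$ is the only nontrivial Gleason part if and only if $p=1$ or $p=2$}, which settles the third problem. The second has a positive answer (Corollary~\ref{cor:edge}). As for the first, every fiber contains a strong boundary point, and for $p=1,2$ we identify all of them. Since $\A$ has cardinality $\mathfrak c$, the number $2^{\mathfrak c}$ is the largest possible.

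Section~\ref{sec:prelim} contains our main tool: outside $\GP(\delta_0)$, the duality map of $\ell_p$ can be approximated by holomorphic maps. Sections~\ref{sec:p} and~\ref{sec:1} apply it for $1<p<\infty$ and for $p=1$. The analytic discs are constructed in Section~\ref{sec:discs}, and Section~\ref{sec:final} lists what remains open.

\section{Preliminaries and general results}\label{sec:prelim}

We write $B=B_{\ell_p}$ and $1/p+1/q=1$. All dualities are bilinear, and $C,c$ denote positive constants depending only on $p$. Continuous polynomials are dense in $\A$. On a given bounded set, the $k$-homogeneous polynomials of norm at most one have a common Lipschitz constant. We use these standard facts about uniform algebras (see \cite[Ch.~2]{Bro} and \cite{Sto}).
\begin{enumerate}[\upshape(a)]
\item The strong boundary points are the extreme points of the set $\{L\in\A'\colon\|L\|=L(1)=1\}$. Their parts are singletons.
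\item $\GP(\varphi)\ne\GP(\psi)$ if and only if there are $f_j\in\A$ with $\|f_j\|\le1$, $\varphi(f_j)\to1$ and $\psi(f_j)\to0$. One may take $\psi(f_j)=0$.
\item If $\GP(\varphi)=\GP(\psi)$, there is $t>0$ such that $\re\psi(f)\ge t\re\varphi(f)$ whenever $\re f\ge0$.
\item An analytic disc lies in a single part.
\end{enumerate}

A \emph{mean} for $\varphi\in\M$ is a positive linear functional $\E$ on the bounded functions on $B\setminus\{0\}$ that extends $\varphi$. By the Hahn--Banach theorem, every $L\in\A'$ with $\|L\|=L(1)$ has a positive extension, so means exist. Given $\E$, we call a bounded function $g$ \emph{null} if $\E|g|=0$. We will often use the following observation: if $|g|\le\eps$ wherever finitely many given null functions are small enough, then $\E|g|\le\eps$.

Let $\H$ be the algebra of bounded functions $g$ for which there is a bounded sequence $(g_j)\subset\A$ with $\E|g_j-g|\to0$. The mean $\E$ is multiplicative on $\H$. Hence
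\begin{equation}\label{eq:real}
g,\bar g\in\H\quad\Longrightarrow\quad g-\E g\ \text{ is null},
\end{equation}
because $\E|g-\E g|^2=\E(g-\E g)\,\E(\overline{g-\E g})=0$.

\begin{lemma}\label{lem:criterion}
If $Q-\varphi(Q)$ is null for every mean for $\varphi$ and every polynomial $Q$, then $\varphi$ is a strong boundary point.
\end{lemma}

\begin{proof}
Let $\varphi=(L_1+L_2)/2$ with $\|L_i\|=L_i(1)=1$, and let $\E_i$ be a positive extension of $L_i$. Then $(\E_1+\E_2)/2$ is a mean for $\varphi$, so $\E_i|Q-\varphi(Q)|=0$. Thus $L_i=\varphi$, and (a) applies.
\end{proof}

The next lemma isolates the device used in \cite[Prop.~3.4 and Lem.~3.5]{CDR}.

\begin{lemma}\label{lem:product}
Let $\varphi,\psi\in\M$, $k\in\N$, $r\ge0$ and $s>0$, with $r^p+s^p=1$. Suppose that for every $\eps>0$ there are a linear functional $g$ and a $k$-homogeneous polynomial $P$, of norm at most one and depending on disjoint sets of coordinates, such that
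$$|\varphi(g)|\ge r-\eps,\qquad|\varphi(P)|\ge s^k-\eps,\qquad|\psi(P)|\le\eps.$$
Then $\GP(\varphi)\ne\GP(\psi)$.
\end{lemma}

\begin{proof}
If $r=0$, apply (b) to the polynomials $P$. Otherwise, for $N\in\N$ put $b=Nk$, $a=\lceil br^p/s^p\rceil$ and $t=a/(a+b)$. The maximum of $u^av^b$ for $u,v\ge0$, $u^p+v^p\le1$, is $m=(t^a(1-t)^b)^{1/p}$. Hence $f=g^aP^N/m$ has norm at most one. Since $t-r^p=O(1/N)$,
$$\log\frac{r^as^b}{m}=\frac{a+b}{p}\Big(t\log\frac{r^p}{t}+(1-t)\log\frac{s^p}{1-t}\Big)=O(1/N).$$
Taking $N$ large and then $\eps$ small makes $|\varphi(f)|$ close to $1$ and $\psi(f)$ close to $0$.
\end{proof}

For $x\in\ell_p$, put $x^\sharp=(\bar x_i|x_i|^{p-2})_i\in\ell_q$ if $p>1$, and $x^\sharp=\bar x\in\ell_1$ if $p=1$. The integral in the following proof is Leibenzon's solution of Gleason's problem \cite[Sect.~6.6]{Rud}, applied to a logarithm.

\begin{proposition}\label{prop:dual}
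Let $\varphi\notin\GP(\delta_0)$ and let $\E$ be a mean for $\varphi$. Then $1-\|x\|$ is null, and there is a uniformly bounded sequence of uniformly continuous holomorphic maps $F_j$ on $B$ such that $\E\|F_j(x)-x^\sharp\|\to0$.
\end{proposition}

\begin{proof}
Choose polynomials $f_j$ with $f_j(0)=0$, $\|f_j\|<1$ and $\varphi(f_j)\to1$. Then $\E|1-f_j|^2\le2-2\re\varphi(f_j)\to0$. By the Schwarz lemma $|f_j(x)|\le\|x\|$, so $1-\|x\|$ is null.

Drop the index $j$ and set
$$h=-\log(1-f),\qquad G(x)=\int_0^1dh(tx)\,dt\in\ell_q,\qquad K=\frac{G}{h+2}.$$
We have $|h+2|>1$. These maps are bounded and holomorphic on a ball slightly larger than $B$, hence uniformly continuous on $B$. Also $\E|h+2|^{-1}\to0$ as $j\to\infty$, since $|h|$ is large where $f$ is close to $1$.

Fix $x\ne0$ and let $e=x/\|x\|$. Then $\la e,G(x)\ra=h(x)/\|x\|$. As $|h(x)|\le-\log(1-\|x\|)$, we get
\begin{equation}\label{eq:normal}
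|\la e,G(x)\ra-h(x)|\le1.
\end{equation}
Since $|\im h|<\pi/2$, the Schwarz lemma for a strip gives
\begin{equation}\label{eq:strip}
|\la v,dh(tx)\ra|\le2/\varrho\quad\text{if}\quad tx+\varrho\D v\subset B.
\end{equation}

Suppose $p>1$. Let $\|v\|\le1$ and $\la v,e^\sharp\ra=0$. The modulus of smoothness of $\ell_p$ has power type $\kappa=\min(p,2)$, so $\|e+\lambda v\|\le1+C|\lambda|^\kappa$. Consequently \eqref{eq:strip} applies with $\varrho=c(1-t)^{1/\kappa}$, and integration gives $|\la v,G(x)\ra|\le C$. Together with \eqref{eq:normal}, this yields $\|G(x)-h(x)e^\sharp\|\le C$. Therefore
$$\|K(x)-e^\sharp\|\le C|h(x)+2|^{-1}.$$
The function $\|e^\sharp-x^\sharp\|=1-\|x\|^{p-1}$ is null, so we may take $F=K$.

Suppose $p=1$. Regard $w_i=|e_i|$ as a probability on $\N$, and put $a_i=G_i(x)\sgn x_i$, where $\sgn x_i=x_i/|x_i|$. Let $\xi\in\ell_\infty$ satisfy $\sum w_i\xi_i=0$ and $\sum w_i|\xi_i|^2\le1$, and let $v=(e_i\xi_i)_i$. Then
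$$\|tx+\lambda v\|=\sum_iw_i\big|t\|x\|+\lambda\xi_i\big|\le(t^2+|\lambda|^2)^{1/2}.$$
By \eqref{eq:strip}, $|\sum w_ia_i\xi_i|\le\int_0^12(1-t^2)^{-1/2}dt=\pi$. Thus $a$ is within $\pi$ of its average $\la e,G(x)\ra$ in $L_2(w)$. By \eqref{eq:normal}, the sequence $b=a/(h(x)+2)$ satisfies $\|b-1\|_{L_2(w)}\le(\pi+3)|h(x)+2|^{-1}$. Define $F(x)=(x_iK_i(x)^2)_i\in\ell_1$. Since $x_iK_i(x)^2=\bar x_ib_i^2$,
$$\|F(x)-\bar x\|\le\|b^2-1\|_{L_1(w)}\le C|h(x)+2|^{-1}.\qedhere$$
\end{proof}

\section{Fibers and Gleason parts of $\M(\A_u(B_{\ell_p}))$, $1<p<\infty$}\label{sec:p}

For the Hilbert space, Proposition~\ref{prop:dual} already determines all the parts.

\begin{theorem}\label{thm:two}
For $p=2$, every $\varphi\in\M\setminus\GP(\delta_0)$ is a strong boundary point.
\end{theorem}

\begin{proof}
Here $x^\sharp=\bar x$. Let $\E$ be a mean for $\varphi$ and let $Q$ be a polynomial. Then $Q^*(y)=\overline{Q(\bar y)}$ is also a polynomial. The functions $Q^*\circ F_j$ form a bounded sequence in $\A$, and $\E|Q^*\circ F_j-\overline Q|\to0$. Thus $\overline Q\in\H$, and we conclude by \eqref{eq:real} and Lemma~\ref{lem:criterion}.
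\end{proof}

For general $p$ we can still conjugate the coordinates. Throughout, $s=(1-\|z\|^p)^{1/p}$. The inclusion at the end of the next statement was proved in \cite[Thm.~3.2]{CDR} for the parts constructed there.

\begin{proposition}\label{prop:fiber}
Let $1<p<\infty$ and $\varphi\in\M_z\setminus\GP(\delta_0)$. For every mean for $\varphi$, the functions $x_i-z_i$ $(i\in\N)$ and $\|x-z\|-s$ are null. Moreover, $\GP(\varphi)\subset\M_z$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:dual}, $x_i^\sharp\in\H$. Hence the real function $x_ix_i^\sharp=|x_i|^p$ is in $\H$, and \eqref{eq:real} gives $t\ge0$ such that $|x_i|-t$ is null. If $t=0$, then $\bar x_i$ is null. If $t>0$, then $\bar x_i-t^{2-p}x_i^\sharp$ is null. In both cases $\bar x_i\in\H$, so $x_i-z_i$ is null. If $\|x\|$ is close to $1$ and sufficiently many initial coordinates of $x$ are close to those of $z$, then $\|x-z\|$ is close to $s$. Thus $\|x-z\|-s$ is null.

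Let $\psi\in\GP(\varphi)$. By (c), for some $t>0$ the functional $L=\psi-t\varphi$ satisfies $\|L\|=L(1)$. So, given a mean $\E$ for $\varphi$, there is a mean $\E'\ge t\E$ for $\psi$. By the first part, $x_i-\psi(x_i)$ is null for $\E'$, hence for $\E$. Therefore $\psi(x_i)=z_i$ for all $i$.
\end{proof}

To distinguish parts, split $\N$ into consecutive finite intervals $I_1,I_2,\dots$, and let $z^{(n)}$ be the restriction of $z$ to $I_1\cup\dots\cup I_{n-1}$. Let $P_n$ be a $k$-homogeneous polynomial on $\ell_p(I_n)$ with $\|P_n\|\le1$, where $k\ge p$. For $J\subset\N$, the polynomial $P_J(x)=\sum_{n\in J}P_n(x|_{I_n})$ has norm at most one. Recall that there are $2^{\mathfrak c}$ free ultrafilters on $\N$.

\begin{lemma}\label{lem:blocks}
Let $z\in B_{\ell_p}$. Suppose that for each free ultrafilter $\U$ there is $\varphi_\U\in\M_z$ such that $\varphi_\U(P_J)-P_J(z)$ equals $s^k$ for $J\in\U$ and $0$ for $J\notin\U$. Then the parts $\GP(\varphi_\U)$ are distinct, and none is $\GP(\delta_0)$.
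\end{lemma}

\begin{proof}
Given $\U\ne\V$ and $0<\eps<1$, choose $J\in\U\setminus\V$ such that the restriction of $z$ to $\bigcup_{n\in J}I_n$ has norm at most $\eps$. Let $g$ be supported off this set and norm the rest of $z$. Apply Lemma~\ref{lem:product} with $P=P_J$, $\varphi=\varphi_\U$, and $\psi=\varphi_\V$ or $\psi=\delta_0$.
\end{proof}

We now show that the parts found in \cite[Thm.~3.2]{CDR} are all strong boundary points. Take $I_n=\{n\}$ and let $(e_n)$ be the canonical basis.

\begin{theorem}\label{thm:sbp}
Let $1<p<\infty$ and $z\in B_{\ell_p}$. As $\U$ runs over the free ultrafilters, the homomorphisms $\varphi_\U=w^*\text{-}\lim_\U\delta_{z^{(n)}+se_n}$ are $2^{\mathfrak c}$ distinct strong boundary points in $\M_z$.
\end{theorem}

\begin{proof}
Fix an integer $k>p$. Lemma~\ref{lem:blocks}, with $P_n(x)=x_n^k$, shows that the $\varphi_\U$ are distinct and lie outside $\GP(\delta_0)$. Let $\E$ be a mean for $\varphi_\U$, let $J\in\U$, and write $y=(x-z)/s$. By Proposition~\ref{prop:fiber}, $\|y\|-1$ is null. For $l=k,k+1$, the polynomial $R_l=\sum_{n\in J}y_n^l$ satisfies $\E R_l=1$ and $|R_l|\le\|y\|^l$. Hence $\E|R_l-1|^2\le\E\|y\|^{2l}-1=0$.

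Suppose that $\|y\|$, $R_k$ and $R_{k+1}$ are all close to $1$. Since $|R_k|\le\|y\|^p\sup_{n\in J}|y_n|^{k-p}$, some $n\in J$ has $|y_n|$ close to $1$, and the rest of $y$ has small norm. Then $y_n^k$ and $y_n^{k+1}$ are close to $1$, so $y$ is close to $e_n$. Therefore the distance from $x$ to $\{z+se_n\colon n\in J\}$ is a null function.

Given a polynomial $Q$ and $\eps>0$, choose $J\in\U$ on which $|Q(z+se_n)-\varphi_\U(Q)|\le\eps$. It follows that $\E|Q-\varphi_\U(Q)|\le\eps$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Fibers and Gleason parts of $\M(\A_u(B_{\ell_1}))$}\label{sec:1}

For $p=1$ we also have $x^\sharp=\bar x$. The proof of Theorem~\ref{thm:two} therefore applies word for word.

\begin{theorem}\label{thm:one}
For $p=1$, every $\varphi\in\M\setminus\GP(\delta_0)$ is a strong boundary point.
\end{theorem}

The fibers over $S_{\ell_1''}$ do not meet $\GP(\delta_0)$. Those over $S_{\ell_1''}\setminus S_{\ell_1}$ have at least $\mathfrak c$ elements, by \cite[Thm.~4.2]{DLM}. This gives the next result.

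\begin{corollary}\label{cor:edge}
If $z\in S_{\ell_1''}$, every element of $\M_z$ is a strong boundary point. If moreover $z\notin\ell_1$, then $\M_z$ contains at least $\mathfrak c$ Gleason parts.
\end{corollary}

For interior points, one can combine Theorem~\ref{thm:one} with the $2^{\mathfrak c}$ parts of \cite[Sect.~4]{CDR}. We include a short direct argument.

\begin{theorem}\label{thm:sbp1}
For $z\in B_{\ell_1''}$, the fiber $\M_z$ contains $2^{\mathfrak c}$ strong boundary points.
\end{theorem}

\begin{proof}
Let $r=\|z\|$ and $s=1-r$. View $z$ as a finitely additive measure on $\N$, with variation $|z|$. Finitely many distinct ultrafilters contain pairwise disjoint sets. Hence all but countably many free ultrafilters $\U$ satisfy $\inf_{J\in\U}|z|(J)=0$, and we consider only these. Choose a universal net $(a_\alpha)\subset r\overline B_{\ell_1}$ converging weak-star to $z$, and define $\varphi_\U\in\M_z$ by
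$$\varphi_\U(f)=\lim_\alpha\lim_{i,\U}\lim_{j,\U}f\big(a_\alpha+\tfrac s2(e_i-e_j)\big).$$
By weak-star lower semicontinuity, $\lim_\alpha\|a_\alpha1_J\|\le r-|z|(\N\setminus J)=|z|(J)$.

Let $P_J(x)=16\sum_{i<j,\ i,j\in J}x_i^2x_j^2$. If $\|x\|=1$ and $t=\sum|x_i|^2$, then $|x_ix_j|\le t/2$ for $i\ne j$, and $\sum_{i<j}|x_ix_j|=(1-t)/2$. So $\|P_J\|\le1$. For $J\in\U\setminus\V$ we have
$$\varphi_\U(P_J)=s^4+O(|z|(J)),\qquad\varphi_\V(P_J)=O(|z|(J)).$$
Take $|z|(J)$ small, and take $g\in\overline B_{\ell_\infty}$ supported off $J$ with $z(g)$ close to $r$. By Lemma~\ref{lem:product}, the $\varphi_\U$ are distinct and lie outside $\GP(\delta_0)$. Now apply Theorem~\ref{thm:one}.
\end{proof}

\begin{remark}
One cannot prove Corollary~\ref{cor:edge} with $2^{\mathfrak c}$ in place of $\mathfrak c$. Let $\U$ be a Ramsey ultrafilter (these exist under the continuum hypothesis), let $z=w^*\text{-}\lim_\U e_n$, and let $\varphi\in\M_z$. For $J\in\U$ we have $\varphi(\sum_{i\in J}x_i)=1$, so $\|x-x1_J\|$ is null for every mean for $\varphi$. A polynomial on $\ell_1$ is a constant plus a finite sum of expressions $\sum_{i_1<\dots<i_m}b(i_1,\dots,i_m)x_{i_1}^{k_1}\cdots x_{i_m}^{k_m}$ with $b$ bounded. Each $b$ is as close to a constant as we wish on some $J\in\U$. Thus $\varphi$ is determined by its values on the countably many expressions with $b=1$, and $\M_z$ has cardinality exactly $\mathfrak c$.
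\end{remark}

\section{Nontrivial Gleason parts for $p\ne1,2$}\label{sec:discs}

We now show that Theorems~\ref{thm:two} and~\ref{thm:one} fail for every other exponent, and do so in every fiber over the open ball.

\begin{theorem}\label{thm:discs}
Let $1<p<\infty$, $p\ne2$, and $z\in B_{\ell_p}$. There are $2^{\mathfrak c}$ Gleason parts that are contained in $\M_z$, each of which contains an analytic disc.
\end{theorem}

The discs will be limits of random evaluations. Suppose that for each large $N$ we have an $L_p$-space $X_N$ and a continuous map $\xi_N$ from a compact metric space into $\overline B_{X_N}$. Suppose that this compact space carries probability measures $\mu_{N,\lambda}$, $\lambda\in\D$, depending polynomially on $\lambda$ and $\bar\lambda$. Finally, let $P_N,Q_N$ be homogeneous polynomials on $X_N$ whose degrees do not depend on $N$. Consider these conditions as $N\to\infty$.
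\begin{enumerate}[\upshape(i)]
\item $\|P_N\|\le1$, and $P_N(\xi_N)\to1$ uniformly.
\item $\sup_N\|Q_N\|<\infty$, and $\int Q_N(\xi_N)\,d\mu_{N,\lambda}$ converges pointwise to an injective function of $\lambda$.
\item For each $m$, we have $\bar\partial_\lambda\int R(\xi_N)\,d\mu_{N,\lambda}\to0$, uniformly in $\lambda$ and in the $m$-homogeneous polynomials $R$ with $\|R\|\le1$.
\item The variance of $R(\xi_N)$ under $\mu_{N,\lambda}$ tends to $0$, with the same uniformity.
\end{enumerate}

\begin{proposition}\label{prop:reduction}
If {\upshape(i)--(iv)} can be satisfied, the conclusion of Theorem~\ref{thm:discs} holds.
\end{proposition}

\begin{proof}
There is a norm-one averaging projection of $X_N$ onto a copy of some $\ell_p^d$ that moves the compact range of $\xi_N$ by at most $1/N$. Composing $\xi_N$ with it preserves (i)--(iv). So, after reindexing, we may assume that $X_N=\ell_p(I_N)$, with $I_N$ as in Section~\ref{sec:p}. Replacing $P_N$ by a power, we may also assume that its degree $k$ is at least $p$. For a free ultrafilter $\U$, define
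$$\varphi_{\U,\lambda}(f)=\lim_\U\int f(z^{(N)}+s\xi_N)\,d\mu_{N,\lambda}\qquad(f\in\A).$$
If $f$ is a polynomial, then $\xi\mapsto f(z^{(N)}+s\xi)$ is a polynomial of no larger degree, whose homogeneous parts have norm at most $\|f\|$. By (iv) and density, $\varphi_{\U,\lambda}$ is multiplicative, and it clearly lies in $\M_z$. By (iii) and the Cauchy--Pompeiu formula, the integrals above differ from holomorphic functions of $\lambda$ by $o(1)$, uniformly on $\D$. By Montel's theorem and density, $\varphi_{\U,\lambda}(f)$ is holomorphic in $\lambda$ for all $f\in\A$.

By (i) and (ii), the polynomial $\sum_N(P_NQ_N)(x|_{I_N})$ separates the $\varphi_{\U,\lambda}$, $\lambda\in\D$. So they form an analytic disc. By (i), Lemma~\ref{lem:blocks} applies to the $\varphi_{\U,0}$. Their parts are therefore distinct, and they are contained in $\M_z$ by Proposition~\ref{prop:fiber}.
\end{proof}

\subsection{The case $p>2$}

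The construction rests on the fact that averages over many coordinates only see moments of order at most $p$, as happens for symmetric polynomials on $L_p$ \cite{NS}.

On $\ell_p^2\times L_p(\T)$ consider the bilinear form $\Lambda(a,b)=\int_\T(a_1+a_2\zeta)b(\zeta)$, with normalized Lebesgue measure. For small $t>0$,
$$\|1+t\zeta\|_q=1+\tfrac q4t^2+O(t^4)>(1+t^p)^{1/p}.$$
Hence $\|\Lambda\|>1$, and after a rotation $\|\Lambda\|=\Lambda(a,b)$ for unit vectors $a,b$ with $a_1,a_2>0$. The product $(a_1+a_2\zeta)b$ is a positive multiple of $(a_1^2+a_2^2+2a_1a_2\re\zeta)^{q/2}$. Since $1<q<2$, this is not a trigonometric polynomial of degree at most one. Thus $\hat b(j)\ne0$ for some $j\notin\{-1,0\}$.

Let $k=\lfloor p\rfloor$ and $Y=\ell_p^2\oplus_pL_p(\T)$. For $(\omega,\tau)\in\T^2$ put
$$x(\omega,\tau)=2^{-1/p}\big(\omega a_1,\ \omega\tau a_2,\ \bar\omega\,b(\tau\,\cdot)\big)\in S_Y,\qquad\chi(\omega,\tau)=(\bar\omega\tau^j)^k.$$
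The polynomial $P=2^{2/p}\Lambda/\|\Lambda\|$ on $Y$ has norm one and equals $1$ at every $x(\omega,\tau)$. A multiple $Q$ of the $k$-th power of the $j$-th Fourier coefficient satisfies $Q(x(\omega,\tau))=\chi(\omega,\tau)$. On the other hand,
\begin{equation}\label{eq:annihilate}
\int_{\T^2}R(x(\omega,\tau))\,\chi(\omega,\tau)=0\quad\text{whenever }\deg R\le k.
\end{equation}
Indeed, the coefficient of $\omega^k$ in $R(x(\omega,\tau))$ is a polynomial in $\tau$ of degree at most $k$, and $jk\notin[-k,0]$.

Let $\nu_\lambda$ be the probability on $\T^2$ with density $1+\re(\bar\lambda\chi)$. Take $X_N=\ell_p^N(Y)$, $\mu_{N,\lambda}=\nu_\lambda^{\otimes N}$ and $\xi_N=N^{-1/p}(x(\omega_i,\tau_i))_{i\le N}$. For $y=(y_i)\in X_N$ set
$$P_N(y)=N^{2/p-1}\sum_iP(y_i),\qquad Q_N(y)=N^{k/p-1}\sum_iQ(y_i).$$
H\"older's inequality gives $\|P_N\|\le1$ and $\|Q_N\|\le\|Q\|$. Also $P_N(\xi_N)=1$ and $\int Q_N(\xi_N)\,d\mu_{N,\lambda}=\lambda/2$. This proves (i) and (ii).

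The derivative in (iii) is a sum of $N$ terms. In the $i$-th one, the $i$-th factor $\nu_\lambda$ is replaced by the density $\chi/2$. Expand $R$ in powers of the $i$-th block, which has norm $N^{-1/p}$. By \eqref{eq:annihilate}, the terms of degree at most $k$ disappear. The derivative is therefore $O(N^{1-(k+1)/p})$, which tends to $0$.

For (iv), let $y_i\in X_N$ be the $i$-th block of $\xi_N$ and let $D_i=R(\xi_N)-R(\xi_N-y_i)$. Then $D_i=O(N^{-1/p})$. The polynomial $t\mapsto R(\xi_N+\sum t_iy_i)$ is bounded by $2^m$ on $\overline\D^N$. Let $c_{l,i}$ be its coefficient of $t_i^l$. Take its $l$-homogeneous part and average over multiplication of the $t_i$ by independent $l$-th roots of unity, as in \cite{AG}. This leaves $\sum_ic_{l,i}t_i^l$, so $\sum_i|c_{l,i}|\le2^m$. Hence $\sum_i|D_i|\le m2^m$. By the Efron--Stein inequality \cite[Thm.~3.1]{BLM}, the variance is at most $\sum_i\int|D_i|^2d\mu_{N,\lambda}=O(N^{-1/p})$.

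\subsection{The case $1<p<2$}

Here the averages $P_N$ are unbounded, and we use tensor powers instead. We will build an operator from $L_p$ to $L_q$ that almost attains its norm along a circle whose negative Fourier coefficients are much smaller than its positive ones.

Let $\Omega=\C\times\T^2$, with points $(w,\zeta_1,\zeta_2)$. Here $w=w_1+iw_2$ is a standard Gaussian vector of $\R^2$, and $\T^2$ has normalized Lebesgue measure. Write $L_p=L_p(\Omega)$ and $\la f,g\ra=\int fg$, and let $f\otimes g$ be the operator $a\mapsto\la a,f\ra g$. An operator $T\colon L_p\to L_q$ is \emph{symmetric} if $\la a,Ta'\ra=\la a',Ta\ra$. We denote rotations and their Fourier components by
$$f_\theta(w,\zeta_1,\zeta_2)=f(e^{i\theta}w,e^{i\theta}\zeta_1,e^{i\theta}\zeta_2),\qquad f_{[l]}=\frac1{2\pi}\int_{-\pi}^\pi e^{-il\theta}f_\theta\,d\theta.$$
Thus $\la f_{[l]},g_{[l']}\ra=0$ unless $l+l'=0$.

Put $\sigma=p-1=1/(q-1)$. Let $A$ be the operator that integrates out $\zeta_1,\zeta_2$ and then multiplies the Hermite polynomials of degree $j$ in $w$ by $\sigma^{j/2}$. So $Ae^{b\cdot w}=e^{\sqrt\sigma\,b\cdot w+(1-\sigma)|b|^2/2}$. Nelson's theorem \cite{Nel} says that $A$ is a contraction from $L_p$ to $L_2$, and hence from $L_2$ to $L_q$. Moreover,
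\begin{equation}\label{eq:equality}
\|Aa\|_2=\|a\|_p\quad\text{only if $a$ is a multiple of $e^{b\cdot w}$ for some $b\in\R^2$.}
\end{equation}
For nonnegative functions of $w$ this is the known case of equality in Nelson's theorem \cite{Car,Led}. The general case follows from the strict convexity of $L_p$ and the strict positivity of the Mehler kernel.

Let $u=e^{w_1-p/2}$ and $v=u^{p-1}=A^2u$. These are unit vectors of $L_p$ and $L_q$. Let $\Pi$ be the orthogonal projection of $L_2$ onto the closed span $H$ of the functions $Au_\theta$. The operator $T_0=A\Pi A\colon L_p\to L_q$ is symmetric, commutes with rotations, has norm one, and satisfies $T_0u=v$. The functions $Au_{[l]}$ form an orthogonal basis of $H$, so
$$T_0=\sum_l\kappa_l^{-1}v_{[-l]}\otimes v_{[l]},\qquad\kappa_l=\la u_{[l]},v_{[-l]}\ra.$$
Since $\sum\kappa_le^{il\theta}=\la u_\theta,v\ra=e^{\sigma(\cos\theta-1)}$, we have $\kappa_l\ge c(\sigma/2)^{|l|}/|l|!$.

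The map $\theta\mapsto v_\theta$ is entire, and $\|v_\theta\|_q\le Ce^{p\sigma\varrho^2/8}$ when $e^{|\im\theta|}=\varrho$. Cauchy's estimate with $\varrho^2=4|l|/(p\sigma)$ gives $\|v_{[l]}\|_q^2\le C(ep\sigma/(4|l|))^{|l|}$ for $l\ne0$. Fix $\beta\in(p/2,1)$. By Stirling's formula, $\|v_{[l]}\|_q^2/\kappa_l\le C\beta^{|l|}$. Hence $T_0$ is compact. Using also $\kappa_l\le\|u_{[l]}\|_p\|v_{[l]}\|_q$, we obtain
\begin{equation}\label{eq:decay}
\|T_0a_{[l]}\|\le C\beta^{|l|}\|a_{[l]}\|,\qquad\|v_{[l]}\|\le C\beta^{|l|}\|u_{[l]}\|,\qquad\|u_{[l]}\|\ge\kappa_l.
\end{equation}

Next we perturb $u$ and $v$. Dependence on $N$ is omitted from the notation. Let $\eta=N^{-4}$ and $M=N^{20}$. Define $t_0$ and $\eta'>0$ by
$$t_0=\frac{2\eta^2}{q(1+\eta^2)}=\frac{2\eta'^2}{p(1+\eta'^2)},$$
so that $\eta'\le\sqrt\sigma\,\eta$. With $\Delta=(1+\eta^2)(1+\eta'^2)$, set $x=uf$ and $y=vg$, where
\begin{align*}
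f&=\Delta^{-1/p}(1+\eta\bar\zeta_1)(1+\eta\zeta_1)^{1-2/q}(1+\eta'\zeta_2)^{2/p},\\
g&=\Delta^{-1/q}(1+\eta\zeta_1)^{2/q}(1+\eta'\bar\zeta_2)(1+\eta'\zeta_2)^{1-2/p}.
\end{align*}
These factors have the form of the classical dual extremal functions of $H^p$ theory \cite[Ch.~8]{Dur}. We have $xy=|x|^p=|y|^q$ and $\la x,y\ra=1$. Also $x\to u$ and $y\to v$ as $N\to\infty$. Only two frequencies contribute in each variable $\zeta_i$, and we find
\begin{equation}\label{eq:even}
\la x_\theta,y\ra=e^{\sigma(\cos\theta-1)}\big(1+t_0(e^{-i\theta}-1)\big)\big(1+t_0(e^{i\theta}-1)\big),
\end{equation}
which is an even function of $\theta$.

The components $f_{[i]}$ and $g_{[i]}$ vanish for $i<-1$. For $i\ge-1$,
\begin{equation}\label{eq:fg}
\|g_{[i]}\|_\infty\le C\eta^{|i|},\qquad\|f_{[i]}\|_p\ge c\,\eta^{|i|}(i+2)^{-2}.
\end{equation}
The first bound holds because the binomial coefficients involved are at most $1$ in modulus and $\eta'\le\sqrt\sigma\,\eta$. For the second, the coefficient of $\zeta_1^i$ in $f$ is $\Delta^{-1/p}\eta^i\big(\binom\alpha i+\eta^2\binom\alpha{i+1}\big)$, with $\alpha=1-2/q\in(0,1)$. This is where $p\ne1,2$ is used. Finally, the explicit formulas show that $x_\theta$ and $y_\theta$ extend holomorphically to the half-plane $|e^{i\theta}|\le1/(2\eta)$, where
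\begin{equation}\label{eq:halfplane}
\|x_\theta\|_p+\|y_\theta\|_q\le\exp(Ce^{2|\im\theta|}).
\end{equation}

\begin{lemma}\label{lem:T}
Let $\gamma=\|x_{[M]}\|_p$. Then $\gamma\ge c\eta^MM^{-2}$ and $\gamma\to0$. There are symmetric operators $T\colon L_p\to L_q$, commuting with rotations, such that $\|T-T_0\|\to0$ and $\tau:=\|y-Tx\|_q=o(\gamma^2)$.
\end{lemma}

\begin{proof}
We have $x_{[l]}=\sum_ju_{[j]}f_{[l-j]}$, and similarly for $y$. Projecting in the variable $w$ and using \eqref{eq:fg}, we get
\begin{equation}\label{eq:lower}
\|x_{[l]}\|\ge c\,\|u_{[j]}\|\,\eta^{|l-j|}(l-j+2)^{-2}\qquad(j\le l+1).
\end{equation}
Taking $j=0$ gives the lower bound for $\gamma$. By \eqref{eq:halfplane},
\begin{equation}\label{eq:upper}
\|x_{[l]}\|+\|y_{[l]}\|\le(2\eta)^{|l|}e^{C/\eta^2},
\end{equation}
so $\gamma\to0$.

Let $r=y-T_0x$. We claim that, for large $N$,
\begin{equation}\label{eq:ratio}
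\|r_{[l]}\|\le C(|l|+1)^4\beta^{\min(|l|,N)/2}\|x_{[l]}\|.
\end{equation}
By \eqref{eq:decay}, it suffices to prove this for $y$ in place of $r$. We have $\|y_{[l]}\|\le C\sum_{j\le l+1}\|v_{[j]}\|\eta^{|l-j|}$. By \eqref{eq:decay} and \eqref{eq:lower}, the $j$-th term is at most $C\beta^{|j|}(l-j+2)^2\|x_{[l]}\|$. This proves the claim for $l\le0$. For $l>0$, put $m=\min(l,N)$. The same bound takes care of the terms with $|j|\ge m/2$. The others add up to at most $C\eta^{l-m/2}$. By \eqref{eq:lower} with $j=m$, the ratio of this quantity to $\|x_{[l]}\|$ is at most
$$Cl^2\eta^{m/2}m!\,(2/\sigma)^m\le Cl^2\big(2/(\sigma N)\big)^m.$$
This proves \eqref{eq:ratio}.

For fixed $l$ we have $r_{[l]}\to0$ and $x_{[l]}\to u_{[l]}\ne0$. Use \eqref{eq:ratio} and dominated convergence for $|l|\le N$, and \eqref{eq:ratio} directly for $N<|l|\le3M$. We obtain
\begin{equation}\label{eq:sum}
\sum_{|l|\le3M}\|r_{[l]}\|/\|x_{[l]}\|\longrightarrow0.
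\end{equation}

Let $\phi_l\in L_q$ satisfy $\la x_{[l]},\phi_l\ra=1$ and $\|\phi_l\|=1/\|x_{[l]}\|$. It is a multiple of $\overline{x_{[l]}}\,|x_{[l]}|^{p-2}$, so it has frequency $-l$. Put $b_l=\la x_{[-l]},r_{[l]}\ra$. By \eqref{eq:even} and the symmetry of $T_0$, we have $b_l=b_{-l}$. Define
$$T=T_0+\sum_{|l|\le3M}\big(\phi_l\otimes r_{[l]}+r_{[l]}\otimes\phi_l-b_l\,\phi_l\otimes\phi_{-l}\big).$$
This operator is symmetric and commutes with rotations. The norm $\|T-T_0\|$ is at most three times the sum in \eqref{eq:sum}. Moreover, $y-Tx=\sum_{|l|>3M}r_{[l]}$. By \eqref{eq:upper}, $\tau\le C(2\eta)^{3M}e^{C/\eta^2}=o(\gamma^2)$.
\end{proof}

The next lemma says that $T$ almost attains its norm on the circle $\{x_\theta\}$, in a stable way. For $a\in L_p$ let $d(a)=\inf\{\|a-tx_\theta\|\colon|t|\le1,\ \theta\in\R\}$.

\begin{lemma}\label{lem:stable}
There is $c_0\in(0,1)$ such that, for all large $N$ and all unit vectors $a\in L_p$,
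$$\|Ta\|_q\le1+3\tau-c_0\,d(a)^2.$$
\end{lemma}

\begin{proof}
Suppose not. Along a sequence $N\to\infty$ there are unit vectors $a$ with $\|Ta\|>1+3\tau-o(1)d(a)^2$. We pass to subsequences freely. After a rotation and multiplication by a unimodular constant, we may assume that
$$t:=\la a,y\ra=\max_\theta|\la a,y_\theta\ra|.$$
Put $e=y-Tx$ and $\widetilde T=T+e\otimes y+y\otimes e-\la x,e\ra\,y\otimes y$. Then $\widetilde T$ is symmetric, $\widetilde Tx=y$ and $\|\widetilde T-T\|\le3\tau$. Hence
\begin{equation}\label{eq:contra}
\|\widetilde Ta\|>1-o(1)d(a)^2.
\end{equation}

We first show that $a\to u$. We have $\|T_0a\|\to1$. Since $T_0$ is compact and $L_p$ is uniformly convex, $a$ converges in norm to a unit vector $a_\infty$ with $\|T_0a_\infty\|=1$. Thus $\|Aa_\infty\|_2=1$ and $Aa_\infty\in H$. By \eqref{eq:equality}, $a_\infty$ is a multiple of some $e^{b\cdot w}$. The function $W=|w|^2-2-\sigma$ satisfies
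\begin{equation}\label{eq:W}
\la Ae^{b\cdot w},W\ra=\sigma(|b|^2-1)e^{|b|^2/2}.
\end{equation}
So $W\perp H$, and therefore $|b|=1$. This means that $a_\infty$ is a unimodular multiple of some $u_\theta$. Hence $t\to1$ and $a_\infty=u$.

Write $a=t(x+\eps h)$ with $\eps\ge0$, $\|h\|=1$ and $\la h,y\ra=0$. Then $\eps\to0$ and $d(a)\le\eps$. Also $\eps>0$, since $a=x$ violates \eqref{eq:contra}. Now \eqref{eq:contra} gives
\begin{equation}\label{eq:second}
\|x+\eps h\|_p^2\le\|y+\eps\widetilde Th\|_q^2+o(\eps^2).
\end{equation}
Let $\mu$ be the probability with density $u^p$ on $\Omega$. Under $\mu$, the vector $w$ is a standard Gaussian centered at $(p,0)$. We may assume that $h\to h_\infty=uF$ weakly, and then $\int F\,d\mu=0$. Let a dot denote the derivative in $\theta$ at $0$. The maximality of $t$ gives $\re\la a,\dot y\ra=0$, and \eqref{eq:even} gives $\la x,\dot y\ra=0$. So $\re\la h,\dot y\ra=0$. As $\dot y\to-\sigma w_2v$ in $L_q$,
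\begin{equation}\label{eq:transversal}
\re\int Fw_2\,d\mu=0.
\end{equation}

Since $q>2$, the function $\|\cdot\|_q^2$ is of class $C^2$ away from $0$. Thus, if $k_N\to vG$ in $L_q$ and $\la x,k_N\ra=0$, then
\begin{gather*}
\|y+\eps k_N\|_q^2=1+\eps^2\Phi(vG)+o(\eps^2),\\
\text{where}\quad\Phi(vG)=\int\big(\sigma^{-1}(\re G)^2+(\im G)^2\big)d\mu.
\end{gather*}
This applies to $k_N=\widetilde Th$, which converges in norm to $T_0h_\infty$. So the right side of \eqref{eq:second} is $1+\eps^2\Phi(T_0h_\infty)+o(\eps^2)$. The left side is at least $1+c\eps^2$, because $L_p$ has modulus of convexity of power type $2$ and $\la h,y\ra=0$. Hence $F\ne0$.

Next take $G\in L_q(\mu)$ with mean zero, and let $k_N=vG-\la x,vG\ra y$. Then
$$\|x+\eps h\|_p\,\|y+\eps k_N\|_q\ge1+\eps^2\re\la h,vG\ra.$$
Together with \eqref{eq:second}, this yields $2\re\int FG\,d\mu-\Phi(vG)\le\Phi(T_0h_\infty)$. Taking the supremum over $G$, we find that $F\in L_2(\mu)$ and that the first inequality below holds:
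\begin{equation}\label{eq:chain}
\begin{split}
\int\big(\sigma(\re F)^2+(\im F)^2\big)d\mu&\le\Phi(T_0h_\infty)\le\|\Pi Ah_\infty\|_2^2\\
&\le\|Ah_\infty\|_2^2\le\sigma\int|F|^2d\mu.
\end{split}
\end{equation}
For the second inequality, expand $\|v+\eps T_0h_\infty\|_q^2\le\|Au+\eps\Pi Ah_\infty\|_2^2$ to second order, noting that $\Pi Ah_\infty\perp Au$. For the last, let $\widetilde A$ be the operator $A$ recentered at $(p,0)$. One checks on exponentials that $A^2(uF)=v\widetilde A^2F$. So $\|Ah_\infty\|_2^2=\int\overline F\,\widetilde A^2F\,d\mu$, and the bound follows from the Hermite expansion of $F$, which has no constant term.

Since $\sigma<1$, equality holds throughout \eqref{eq:chain}. Hence $F=\alpha_1(w_1-p)+\alpha_2w_2$ with $\alpha_1,\alpha_2\in\R$, and $Ah_\infty\in H$. By \eqref{eq:transversal}, $\alpha_2=0$. Differentiating \eqref{eq:W} at $b=(1,0)$ gives $\la A((w_1-p)u),W\ra=2\sigma e^{-\sigma/2}\ne0$. As $W\perp H$, we get $\alpha_1=0$. Thus $F=0$, a contradiction.
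\end{proof}

\begin{proof}[Verification of {\upshape(i)--(iv)} for $1<p<2$]
Let $\phi=\gamma\phi_M$, with $\phi_M$ as in the proof of Lemma~\ref{lem:T}. Then $\|\phi\|=1$ and $\la x_\theta,\phi\ra=\gamma e^{iM\theta}$, so $|\la a,\phi\ra|\le\gamma+d(a)$ for all $a$. Put $T'=T+\frac{c_0}2\phi\otimes\phi$. Let $a,a'$ be unit vectors and $d=\max(d(a),d(a'))$. By Lemma~\ref{lem:stable} and the symmetry of $T$,
$$|\la a',T'a\ra|\le1+3\tau-c_0d^2+\tfrac{c_0}2(\gamma+d)^2\le1+3\tau+c_0\gamma^2.$$
Thus $\|T\|\le1+3\tau$ and $\|T'\|\le1+3\tau+c_0\gamma^2$.

Let $n=\lceil\gamma^{-2}\rceil$, so that $n\tau\to0$. Take $X_N=L_p(\Omega^n)$, and for $\theta\in[-\pi,\pi]^n$ let $\xi_N(\theta)$ be the product function $x_{\theta_1}\otimes\dots\otimes x_{\theta_n}$. Let $\chi$ be the probability density on $[-\pi,\pi]$ proportional to $(1+\cos\theta)^N$. Define
$$d\nu_\lambda=\chi(\theta)\big(1+\tfrac12\re(\bar\lambda e^{2iM\theta})\big)d\theta,\qquad\mu_{N,\lambda}=\nu_\lambda^{\otimes n}.$$
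Since $\chi$ has degree $N<2M$, the measure $\nu_\lambda$ is a probability and $\int e^{2iM\theta}d\nu_\lambda=\lambda/4$. Set
$$P_N(a)=(1+3\tau)^{-n}\la a,T^{\otimes n}a\ra,\qquad Q_N(a)=\la a,T'^{\otimes n}a\ra.$$

As $p\le q$, Minkowski's integral inequality shows that norms of operators from $L_p$ to $L_q$ are submultiplicative under tensor products \cite[Lem.~2]{Bec}. Hence $\|P_N\|\le1$ and $\sup_N\|Q_N\|<\infty$. Since $\la x_\theta,Tx_\theta\ra=1+O(\tau)$, we get $P_N(\xi_N)\to1$ uniformly, and
$$\int Q_N(\xi_N)\,d\mu_{N,\lambda}=\big(1+O(\tau)+c_0\gamma^2\lambda/8\big)^n\longrightarrow e^{c_0\lambda/8}.$$
This proves (i) and (ii).

The derivative in (iii) is a sum of $n$ terms. Each is an average of integrals
$$\frac14\int_{-\pi}^\pi\chi(\theta)e^{2iM\theta}R'(x_\theta)\,d\theta,$$
where $R'$ is an $m$-homogeneous polynomial on $L_p$ of norm at most one, obtained from $R$ by freezing the other factors. Move the contour to $|e^{i\theta}|=\eta^2$. There $|\chi|\le CN\eta^{-2N}$, and $|R'(x_\theta)|\le e^{Cm/\eta^4}$ by \eqref{eq:halfplane}. Since $n\le CM^4\eta^{-2M}$, the derivative is at most
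$$CNM^4\eta^{2M-2N}e^{CmN^{16}}.$$
This tends to $0$, because $M=N^{20}$.

For (iv), write $\partial_{\theta_i}\xi_N=Z_i\,\xi_N$, where $Z_i=(\dot x/x)_{\theta_i}$ is a function of the $i$-th variable of $\Omega^n$. Under the probability with density $|\xi_N|^p$, the $Z_i$ are independent. Their mean is $\la\dot x,y\ra=0$, by \eqref{eq:even}. Their variances are bounded, because $|\dot x/x|\le C(1+|w|)$. As $p<2$, we obtain
$$\Big\|\sum_it_i\,\partial_{\theta_i}\xi_N\Big\|_p\le C\Big(\sum_it_i^2\Big)^{1/2}\qquad(t\in\R^n).$$
So the Euclidean gradient of $R(\xi_N(\theta))$ is bounded by a constant depending only on $m$ and $p$.

We finish with three standard facts on Poincar\'e inequalities \cite[Ch.~4]{BGL}. Since $(-\log\chi)''\ge N/2$ on $(-\pi,\pi)$, the measure $\chi\,d\theta$ has Poincar\'e constant at most $2/N$. A density between $1/2$ and $3/2$ multiplies this constant by at most $3$. Taking products does not increase it. The variance in (iv) is therefore $O(1/N)$.
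\end{proof}

By Proposition~\ref{prop:reduction}, the proof of Theorem~\ref{thm:discs} is complete.

\section{Final comments and open questions}\label{sec:final}

Proposition~\ref{prop:fiber} and Theorem~\ref{thm:one} show that, for every $1\le p<\infty$, the part $\GP(\delta_0)$ is the only one meeting two different fibers. Our arguments never assume that a homomorphism is a limit of evaluations. Strong boundary points always are such limits. So for $p=1,2$ the corona, if it is not empty, lies inside $\GP(\delta_0)$.

For $p\ne1,2$ we have identified the fibers that contain strong boundary points, but we have not described all these points. By Theorem~\ref{thm:discs}, lying outside $\GP(\delta_0)$ is no longer enough.

\medskip
\textbf{Open problem 1.} For $p\ne1,2$, is every singleton Gleason part a strong boundary point?

\medskip
\textbf{Open problem 2.} For $p\ne1,2$, does every nontrivial Gleason part contain an analytic disc?

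\end{document}
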